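\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\Ind}{\operatorname{\mathsf{Ind}}}
\newcommand{\Cof}{\mathsf{Cof}}
\newcommand{\mmod}{\mathsf{mod}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\fcd}{\mathrm{fcd}}
\newcommand{\aaa}{\mathcal{A}}
\newcommand{\ccc}{\mathcal{C}}
\newcommand{\lra}{\longrightarrow}

\title[Obstruction theory via minimal resolutions]{Obstruction theory in
derived categories via minimal injective resolutions}
\author{Claude}
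\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Lowen's obstruction theory for lifting complexes to
the derived category of a flat nilpotent deformation of an abelian category.
Restriction along a deformation preserves minimal complexes of injectives.
Hence every derived lift of a complex arises by extending the differential of
its minimal resolution to the injective hulls of the terms, and the theorem
reduces to one linear equation.
\end{abstract}
\maketitle

\section{Introduction}

Deformations of abelian categories were introduced by Lowen and Van den Bergh
\cite{LV} with non-commutative algebraic geometry in mind. Lowen \cite{L}
determined which objects and complexes lift to such a deformation, and in how
many ways. In this paper we give a simpler proof of her main theorem.

We begin with the setting. Fix surjections of coherent commutative rings
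$$\bar R\lra R\lra R_0$$
such that $I=\Ker(\bar R\to R_0)$ and $J=\Ker(\bar R\to R)$ satisfy $IJ=0$. In
particular $J^2=0$. As in \cite{LV}, the ideals are finitely generated, so that
the functors below are defined. Fix also flat abelian deformations along these
maps. Up to equivalence, this means that we have abelian categories
$$\bar\ccc\supset\ccc\supset\ccc_0,$$
linear and flat over $\bar R$, $R$ and $R_0$ respectively, where $\ccc$ and
$\ccc_0$ consist of the objects of $\bar\ccc$ killed by $J$ and by $I$. We
write $\Cof$ for coflat objects and $D^b_{\fcd}$ for complexes of finite coflat
dimension. The definitions are recalled in \S\ref{flat}.

A \emph{lift} of an object $C$ along a functor $F$ is a pair
$(\bar C,\,c\colon C\cong F\bar C)$. Lifts form a groupoid $L_F(C)$, whose
morphisms are the isomorphisms $g\colon\bar C\to\bar C'$ with $F(g)c=c'$. Its
set of isomorphism classes is $\Sk(L_F(C))$. A set is \emph{affine} over a
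group if the group acts on it simply transitively. For complexes $C$, $D$ over
$\ccc$, put $C_0=\RHom_R(R_0,C)$, $D_0=\RHom_R(R_0,D)$ and
\begin{equation}\label{T}
T^i(C,D)=\Ext^i_{\ccc_0}(\RHom_{R_0}(J,C_0),D_0).
\end{equation}
We keep the lettering of \cite{L}. The first statement concerns objects.

\begin{theoremA}
Let $F=\Hom_{\bar R}(R,-)\colon\Cof(\bar\ccc)\to\Cof(\ccc)$ and let
$C\in\Cof(\ccc)$.
\begin{enumerate}
\item A canonical class $o(C)\in T^2(C,C)$ vanishes if and only if
$L_F(C)\neq\varnothing$.
\item When it vanishes, $\Sk(L_F(C))$ is affine over $T^1(C,C)$.
\end{enumerate}
\end{theoremA}

It will follow along with the main theorem, which concerns complexes.

\begin{theoremB}
Let $F=\RHom_{\bar R}(R,-)\colon D^b_{\fcd}(\bar\ccc)\to D^b_{\fcd}(\ccc)$ and
let $C\in D^b_{\fcd}(\ccc)$.
\begin{enumerate}
\item A canonical class $o(C)\in T^2(C,C)$ vanishes if and only if
$L_F(C)\neq\varnothing$.
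\item When it vanishes, $\Sk(L_F(C))$ is affine over $T^1(C,C)$.
\end{enumerate}
\end{theoremB}

Theorem \ref{main} below contains Theorem B together with its versions for maps
and for bounded coflat dimension, that is, all of \cite[Theorem 6.10]{L}.

Our approach is as follows. After passing to ind-objects, $C$ is represented by
a complex of injectives $(E,d)$. Extending $d$ to a differential on a fixed
graded lift $\bar E$ is a linear problem. The difficulty is that a lift in the
derived category need only restrict to a complex \emph{homotopy equivalent} to
$E$. In \cite{L} this is overcome by the ``crude lifting lemma'', modelled on a
perturbation lemma of Markl \cite{M}. Its proof corrects in turn a
differential, two maps and two homotopies, and it rests on an obstruction
theory for homotopies which has to be developed first.

We avoid the difficulty by taking resolutions to be \emph{minimal}. The functor
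$\Hom_{\bar R}(R,-)$ passes to a subobject, so it preserves minimality, and a
homotopy equivalence between minimal complexes is an isomorphism. There is then
nothing to correct (Proposition \ref{strict}). Two other steps shorten at the
same time. An injective lifts to its injective hull, so no idempotents have to
be lifted. And any two choices of $(E,\bar E)$ are isomorphic, so no homotopy
invariance has to be checked. Apart from textbook facts on injective
resolutions and ind-objects, everything we use is proved below.

\medskip

The cocycle representing $o(C)$, the complex in which it lies, the final linear
computation and the reduction to ind-objects all come from \cite{L}. The recent
generalization \cite{BLOR} to morphisms with a fixed lift of the codomain still
invokes the crude lifting lemma. Parallel results for sheaves and for profinite
groups are proved in \cite{I,Li,HT,BC,St}, using flat or free resolutions,
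Atiyah classes, or a construction of Gabber. They do not cover abstract abelian
categories.

Minimal complexes are classical, and we follow Krause \cite[Appendix B]{K1}. He
also observed that the torsion functor of a localizing subcategory preserves
minimality \cite[Lemma 4.1]{K2}. The closest precedent we know for our argument
is on the projective side: for Noetherian algebras over a complete local ring,
Gnedin \cite{G} uses minimal complexes of projectives to rephrase the existence
of a derived lift in terms of complexes. Our contribution is to notice that the
injective form of this idea applies to every abelian deformation, since
ind-objects always have injective hulls, and that it yields the classification
of lifts as well as their existence. We do not reprove the auxiliary results of
\cite{L} on arbitrary additive categories, or on $D^+$ of categories with
enough injectives but without injective hulls. Theorems A and B do not need
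them.

\section{Notations and preliminaries}

\subsection{Flat abelian categories}\label{flat}
In this subsection $R$ is any coherent ring and $\ccc$ any $R$-linear abelian
category. Enlarging the universe, we assume that $\ccc$ is small. Let
$\mmod(R)$ be the category of finitely presented modules. For $M\in\mmod(R)$
and $X\in\ccc$, the object $\Hom_R(M,X)$ represents the functor
$\Hom_R(M,\ccc(-,X))$. A presentation of $M$ exhibits it as the kernel of a map
between finite powers of $X$. For a finitely generated ideal $\mathfrak a$, the
object $\Hom_R(R/\mathfrak a,X)$ is the largest subobject of $X$ killed by
$\mathfrak a$, and
\begin{equation}\label{change}
\Hom_R(M,X)=\Hom_{R/\mathfrak a}(M,\Hom_R(R/\mathfrak a,X))
\quad\text{if }\mathfrak aM=0.
\end{equation}
The object $X$ is \emph{coflat} if $\Hom_R(-,X)$ is exact.

For a bounded below complex $X$, put $\RHom_R(M,X)=\Hom_R(P,X)$, where $P\to M$
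is a resolution by finite free modules. Its cohomology objects are denoted
$\Ext^i_R(M,X)$. We write $\cd(X)\le n$ if they vanish for all $M\in\mmod(R)$
and all $|i|>n$. Taking $M=R$ shows that $X$ then has bounded cohomology. Such
complexes form the full subcategory $D^b_{\cd\le n}(\ccc)$, and
$D^b_{\fcd}(\ccc)$ is the union over $n\geq0$.

We use the following facts on ind-objects \cite[8.6.5, 8.6.11, 15.3.1]{KS}. The
category $\Ind\ccc$ is a Grothendieck category, so it has injective hulls
\cite[Chapter II]{Ga}. It contains $\ccc$ as a full subcategory closed under
kernels, cokernels and extensions. The functor $D^b(\ccc)\to D^+(\Ind\ccc)$ is
fully faithful, and its essential image consists of the complexes with bounded
cohomology lying in $\ccc$. We identify $D^b(\ccc)$ with this image.

The category $\ccc$ is \emph{flat} if the injectives of $\Ind\ccc$ are coflat
(see \cite[\S3]{LV} for equivalent definitions). In that case, for an injective
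resolution $X\to E$ in $\Ind\ccc$, the usual double complex argument gives
\begin{equation}\label{balance}
\RHom_R(M,X)\cong\Hom_R(P,E)\cong\Hom_R(M,E).
\end{equation}

\subsection{Minimal complexes}
We now work in a Grothendieck category. A subobject is \emph{essential} if it
meets every nonzero subobject nontrivially. Preimages and finite intersections
of essential subobjects are essential. The uniqueness of injective hulls will
be used in the following form.
\begin{enumerate}
\item[(H)] A map between injectives which restricts to an isomorphism between
essential subobjects is an isomorphism.
\end{enumerate}
Indeed, such a map is a monomorphism, so its image is a direct summand, and
this summand is essential.

A bounded below complex of injectives $(E,d)$ is \emph{minimal} if $\Ker d^n$
is essential in $E^n$ for all $n$. The next lemma is standard
\cite[Appendix B]{K1}; we include the proof.

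\begin{lemma}\label{minimal}
\begin{enumerate}
\item Every bounded below complex is quasi-isomorphic to a minimal complex.
\item A quasi-isomorphism between minimal complexes is an isomorphism of
complexes.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take a bounded below injective resolution $E$. Write $E^n=U^n\oplus V^n$,
where $U^n$ is an injective hull of $Z^n=\Ker d^n$. Then $d$ maps $V^{n-1}$
isomorphically onto an injective subobject $B^n\subset Z^n$, so
$U^n=B^n\oplus W^n$ for some $W^n$. The $B^n\oplus V^n$ form an acyclic
subcomplex. The quotient has terms $W^n$, and its cycles contain the essential
subobjects $Z^n\cap W^n$.

(2) The map is a homotopy equivalence. Its two composites with a homotopy
inverse have the form $1+dh+hd$. Such a map is the identity on the essential
subobject $\Ker d\cap h^{-1}(\Ker d)$, so it is invertible by (H).
\end{proof}

\section{Lifting minimal complexes}

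In this section we return to the deformations of the introduction and pass to
ind-objects. Put $\bar\aaa=\Ind\bar\ccc$, $\aaa=\Ind\ccc$ and
$\aaa_0=\Ind\ccc_0$. The functors $\Hom_{\bar R}(M,-)$ commute with filtered
colimits, so $\aaa$ and $\aaa_0$ consist of the objects of $\bar\aaa$ killed by
$J$ and by $I$. Put
$$\Gamma=\Hom_{\bar R}(R,-)\colon\bar\aaa\lra\aaa,\qquad
F=\mathrm R\Gamma\colon D^+(\bar\aaa)\lra D^+(\aaa).$$
For $X\in\aaa$, put $X_0=\Hom_R(R_0,X)$. Both $\Gamma$ and $(-)_0$ preserve
injectives, being right adjoint to exact inclusions. On injective resolutions,
$(-)_0$ computes the derived functor of the introduction. For
$C,D\in D^+(\aaa)$, we define $T^i(C,D)$ by \eqref{T}, with $\Ext$ taken in
$\aaa_0$.

\subsection{Lifting injectives and graded maps}

\begin{lemma}\label{inj}
\begin{enumerate}
\item An injective $\bar E\in\bar\aaa$ is an injective hull of $\Gamma\bar E$.
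Conversely, if $E$ is injective in $\aaa$ and $\bar E$ is its injective hull in
$\bar\aaa$, then $\Gamma\bar E=E$.
\item For injectives $\bar E,\bar E'\in\bar\aaa$ with $E=\Gamma\bar E$ and
$E'=\Gamma\bar E'$, there is a natural exact sequence
$$0\lra\aaa_0(\Hom_{R_0}(J,E_0),E'_0)\lra\bar\aaa(\bar E,\bar E')
\overset{\Gamma}{\lra}\aaa(E,E')\lra0.$$
The composite of two maps between injectives which are both killed by $\Gamma$
is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Y\subset\bar E$ meet $\Gamma\bar E$ trivially. Since $J^2=0$, we have
$JY\subset Y\cap\Gamma\bar E=0$. Hence $Y\subset\Gamma\bar E$, and so $Y=0$.
For the converse, the inclusion $E\subset\Gamma\bar E$ is essential, and it
splits because $E$ is injective in $\aaa$.

(2) Since $\bar E$ is coflat, the sequence
$$0\lra E\lra\bar E\lra\Hom_{\bar R}(J,\bar E)\lra0$$
is exact. Its last term is $\Hom_{R_0}(J,E_0)$ by \eqref{change}. Now apply the
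exact functor $\bar\aaa(-,\bar E')$, noting that maps from objects of $\aaa$ or
$\aaa_0$ land in $E'$ or $E'_0$ respectively. Finally, a map killed by $\Gamma$
vanishes on $E$ and has image in $E'_0\subset E'$, which gives the last claim.
\end{proof}

Let $(E,d)$ and $(E',d')$ be bounded below complexes of injectives in $\aaa$,
representing $C$ and $D$. Let $\bar E$ and $\bar E'$ be the graded objects
formed by the injective hulls of their terms in $\bar\aaa$. By Lemma \ref{inj}
we can extend $d$ and $d'$ to maps $\tilde d$ and $\tilde d'$ of degree one on
$\bar E$ and $\bar E'$, whose squares need not vanish. For a graded map
$f\colon\bar E\to\bar E'$ of degree $i$, put
$\delta f=\tilde d'f-(-1)^if\tilde d$. The lemma gives an exact sequence
\begin{equation}\label{ses}
0\lra N\lra\Hom^{\cdot}(\bar E,\bar E')\lra\Hom^{\cdot}(E,E')\lra0,
\end{equation}
compatible with $\delta$, where $N=\Hom^{\cdot}(\Hom_{R_0}(J,E_0),E'_0)$. The
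maps induced by $\tilde d$ on the quotient $\Hom_{R_0}(J,E_0)$ and by
$\tilde d'$ on the subobject $E'_0$ are those induced by $d$ and $d'$. So on
$N$ the operator $\delta$ is the usual differential of a $\Hom$ complex,
\emph{whichever extensions were chosen}. As $E_0$ and $E'_0$ are injective
resolutions of $C_0$ and $D_0$, \eqref{balance} gives
\begin{equation}\label{HN}
H^iN=T^i(C,D).
\end{equation}

\subsection{Strict lifting}
Any differential $\bar d$ on $\bar E$ extending $d$ makes $(\bar E,\bar d)$ a
lift of $E$ along $F$. The key point of the paper is the converse for minimal
$E$.

\begin{proposition}\label{strict}
Let $(E,d)$ be a minimal complex in $\aaa$, and let $\bar E^n$ be an injective
hull of $E^n$ in $\bar\aaa$. Every lift of $E$ along $F$ is isomorphic to
$(\bar E,\bar d)$ for some differential $\bar d$ extending $d$.
\end{proposition}

\begin{proof}
Let $(\bar Q,c)$ be a lift. By Lemma \ref{minimal}(1) we may take $\bar Q$
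minimal. The subcomplex $Q=\Gamma\bar Q$ is then minimal too, because every
nonzero subobject of $Q^n\subset\bar Q^n$ meets the kernel of the differential.
By Lemma \ref{minimal}(2), $c$ is represented by an isomorphism of complexes
$E\to Q$. Extend it to a graded map $\bar c\colon\bar E\to\bar Q$, which is
invertible by Lemma \ref{inj}(1) and (H). Put
$\bar d=\bar c^{-1}d_{\bar Q}\bar c$. Then $\bar d$ is a differential extending
$d$, and $\bar c$ is an isomorphism of lifts.
\end{proof}

\section{Derived lifting}

In this section we obtain the obstruction theory for $F$, and then restrict it
to the subcategories occurring in Theorems A and B.

\subsection{Lifting complexes of ind-objects}

\begin{theorem}\label{objects}
Let $C\in D^+(\aaa)$.
\begin{enumerate}
\item A canonical class $o(C)\in T^2(C,C)$ vanishes if and only if
$L_F(C)\neq\varnothing$.
\item When it vanishes, $\Sk(L_F(C))$ is canonically affine over $T^1(C,C)$.
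\end{enumerate}
\end{theorem}

\begin{theorem}\label{maps}
Let $\bar C,\bar D\in D^+(\bar\aaa)$, and let $f$ be a morphism from
$C=F\bar C$ to $D=F\bar D$.
\begin{enumerate}
\item A canonical class $o(f)\in T^1(C,D)$ vanishes if and only if $f=F\bar f$
for some $\bar f\colon\bar C\to\bar D$.
\item When it vanishes and $\Ext^{-1}_{\aaa}(C,D)=0$, the set of such $\bar f$
is affine over $T^0(C,D)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{maps}]
Take injective resolutions $\bar E$, $\bar E'$ of $\bar C$, $\bar D$, and use
their differentials as $\tilde d$, $\tilde d'$. Then \eqref{ses} is an exact
sequence of complexes. By \eqref{HN} it yields an exact sequence, natural in
$\bar C$ and $\bar D$,
$$\Ext^{-1}_{\aaa}(C,D)\to T^0(C,D)\to\Ext^0_{\bar\aaa}(\bar C,\bar D)
\overset{F}{\to}\Ext^0_{\aaa}(C,D)\overset{o}{\to}T^1(C,D).$$
Both statements can be read off from it.
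\end{proof}

\begin{proof}[Proof of Theorem \ref{objects}]
Identify $C$ with a minimal complex $(E,d)$. Choose $\bar E$ and $\tilde d$ as
above, and consider \eqref{ses} with $E'=E$. The map $\tilde d^2$ restricts to
$d^2=0$ and commutes with $\tilde d$, so it is a cocycle in $N^2$. Put
$o(C)=[\tilde d^2]$.

The extensions of $d$ are the maps $\tilde d+\xi$ with $\xi\in N^1$. Since
$\xi^2=0$,
\begin{equation}\label{linear}
(\tilde d+\xi)^2=\tilde d^2+\delta\xi.
\end{equation}
By Proposition \ref{strict}, every lift of $C$ therefore comes from a solution
$\xi$ of $\delta\xi=-\tilde d^2$. This proves (1).

Let $\bar d$ and $\bar d'$ be two differentials extending $d$, and form
\eqref{ses} for $(\bar E,\bar d)$ and $(\bar E,\bar d')$, so that
$\delta(1)=\bar d'-\bar d$. If the two lifts are isomorphic, then $1_C$ lifts,
so $o(1_C)=[\bar d'-\bar d]$ vanishes in $H^1N$. Conversely, if
$\bar d'-\bar d=\delta\gamma$ with $\gamma\in N^0$, then $1-\gamma$ is a
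cochain map extending $1_E$, with inverse $1+\gamma$. Hence
$$\Sk(L_F(C))=\{\xi\in N^1\mid\delta\xi=-\tilde d^2\}\,/\,\delta N^0.$$
If this set is nonempty, it is affine over $H^1N=T^1(C,C)$. This proves (2).

It remains to see that the choices do not matter. By \eqref{linear}, the class
$o(C)$ does not depend on $\tilde d$, and neither does the action, which adds a
cocycle to $\bar d$. Two choices of $(E,\bar E)$ are related, by Lemma
\ref{minimal}(2) and (H), by a graded isomorphism whose restriction is a
cochain map representing $1_C$. Conjugation by it respects \eqref{HN}, the
class and the action.
\end{proof}

\subsection{Lifting complexes of finite coflat dimension}

\begin{theorem}\label{main}
The functor $F$ restricts to functors
$$D^b_{\cd\le n}(\bar\ccc)\lra D^b_{\cd\le n}(\ccc)\quad(n\ge0)
\qquad\text{and}\qquad D^b_{\fcd}(\bar\ccc)\lra D^b_{\fcd}(\ccc).$$
Theorems \ref{objects} and \ref{maps} hold for each of them, with $\Ext$ groups
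taken in $D^b(\ccc_0)$ and $D^b(\ccc)$. In particular, Theorem B holds.
\end{theorem}

\begin{proof}
A complex $X\in D^+(\aaa)$ lies in $D^b_{\cd\le n}(\ccc)$ if and only if, for
every $M\in\mmod(R)$,
\begin{equation}\label{good}
\Ext^i_R(M,X)\text{ lies in }\ccc\text{ for all }i,
\text{ and vanishes for }|i|>n.
\end{equation}
Necessity is clear from the complex $\Hom_R(P,X)$, and sufficiency follows by
taking $M=R$. The same criterion holds over $\bar R$.

Now let $X=F\bar X$. By \eqref{change} and \eqref{balance},
$$\Ext^i_{\bar R}(M,\bar X)=\Ext^i_R(M,X)\qquad\text{for }M\in\mmod(R).$$
So the criterion for $\bar X$ implies the criterion for $X$. The converse holds
as well. Indeed, any $M\in\mmod(\bar R)$ is an extension of $M/JM$ by $JM$,
both of which lie in $\mmod(R)$. The criterion passes to $M$ by the long exact
sequence for $\Ext_{\bar R}(-,\bar X)$, since $\bar\ccc$ is closed under
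kernels, cokernels and extensions.

Thus $\bar X\in D^b_{\cd\le n}(\bar\ccc)$ if and only if
$F\bar X\in D^b_{\cd\le n}(\ccc)$. Hence $F$ restricts as claimed. The
subcategories are full, so lifting an object or a map along a restricted
functor is the same problem as lifting it along $F$.

Finally, for $C\in D^b_{\fcd}(\ccc)$, the complexes $C_0$ and
$\RHom_{R_0}(J,C_0)$ have cohomology $\Ext^i_R(R_0,C)$ and $\Ext^i_R(J,C)$. By
\eqref{good} they lie in $D^b(\ccc_0)$. By full faithfulness, the $\Ext$ groups
in Theorems \ref{objects} and \ref{maps} may therefore be computed in
$D^b(\ccc_0)$ and $D^b(\ccc)$.
\end{proof}

\subsection{The case of coflat objects}

\begin{proof}[Proof of Theorem A]
A complex with $\cd\le0$ has cohomology only in degree zero, and an object is
coflat if and only if its higher $\Ext_R(M,-)$ all vanish. So
$D^b_{\cd\le0}(\ccc)\simeq\Cof(\ccc)$, and likewise for $\bar\ccc$. On coflat
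objects $F$ agrees with $\Gamma$. Theorem A is thus the case $n=0$ of Theorem
\ref{main}.
\end{proof}

The same case gives the obstruction theory for maps between coflat objects, for
which the hypothesis on $\Ext^{-1}$ is automatic.

\end{document}
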